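\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[a4paper,top=2.54cm,bottom=2.54cm,left=1.90cm,right=1.90cm]{geometry}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\tn}{\tilde{\nu}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title{Failure of the Inviscid Limit under Arbitrarily Weak Transport Noise}
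\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three dimensional Navier-Stokes equations between two flat walls, with no-slip boundary conditions, transport noise and no external force. For every $\varepsilon>0$ we construct a noise whose intensity is at most $\varepsilon$ times the viscosity, and initial conditions converging to a uniform flow, for which the inviscid limit fails. With probability tending to one, every weak solution stays at a positive $L^2$ distance from the Euler solution and dissipates a fixed amount of energy. Without noise, the same initial conditions give convergence. The main step is deterministic: the limit is destroyed by a perturbation of the viscous stress of arbitrarily small relative size. This last statement also holds for second-grade fluids with $\alpha=O(\nu)$.
\end{abstract}

\section{Introduction}\label{intro}
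A viscous incompressible fluid which fills a domain $D$ and is advected by small random eddies is commonly modelled by the Navier-Stokes equations with transport noise,
\begin{align}\label{SNS}
\begin{cases}
du=(\nu\Delta u-u\cdot\nabla u-\nabla p)\,dt+\sqrt{\tn}\sum_{k}(\sigma_k\cdot\nabla u+\nabla\tilde p_k)\circ dW^k_t\\
\dv u=0\\
u|_{\partial D}=0\\
u(0)=u_0.
\end{cases}
\end{align}
Here $\nu>0$ is the viscosity and $\tn\ge0$ is the intensity of the noise. For $\nu=\tn=0$ one formally obtains the Euler equations
\begin{align}\label{Euler}
\begin{cases}
\partial_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar p=0\\
\dv\bar u=0\\
\bar u\cdot n|_{\partial D}=0.
\end{cases}
\end{align}
Given a smooth solution $\bar u$ of \eqref{Euler}, the inviscid limit problem asks whether $u_0\to\bar u(0)$ in $L^2$ and $\nu,\tn\to0$ imply $u\to\bar u$ in $L^\infty(0,T;L^2)$. For $\tn=0$ this is a classical open question, even when $\bar u$ is the uniform flow in a channel. The known results are of three kinds.
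\begin{enumerate}
\item Convergence in special situations: analytic data \cite{SC}, vorticity supported away from the wall \cite{Mae}, or anisotropic viscosity, for which we refer to \cite{Goo} in the presence of transport noise.
\item Criteria. Kato \cite{Kato} proved that convergence is equivalent to the vanishing of the dissipation. His theorem was extended to additive noise in \cite{Luo1}, \cite{WZ} and to transport noise in \cite{GC}, where the scaling $\tn\sim\nu$ is singled out as the natural one.
\item Evidence against convergence. Prandtl layers can be unstable in $L^\infty$ \cite{GN}, but in a region which is too thin to be seen in $L^2$. There are weak solutions of \eqref{Euler} which separate from a smooth one at the wall \cite{BSW}, but they are not known to be limits of viscous flows with the energy inequality. For the uniform flow of unit speed, Vasseur and Yang \cite{VY} proved that $\|u(t)-\bar u\|_{L^2}^2$ is asymptotically at most $Ct$.
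\end{enumerate}

More can be said for second-grade fluids, in which the momentum is $u-\alpha^2\Delta u$. In two dimensions the limit holds, with no condition on the dissipation, if $\nu=O(\alpha^2)$ \cite{LNTZ}; see \cite{YZ} for a wider range in exterior domains. Luongo \cite{Luo2} showed that this convergence survives a transport noise of intensity $\tn=O(\alpha^2)$. His paper, which is our starting point, leads to the following question. When the elastic length is not there to protect the boundary layer, is a vanishing transport noise still harmless?

We show that it is not. We work in a three dimensional channel, with $\bar u=e_1$ and $\tn=\varepsilon\nu$, where $\varepsilon>0$ is arbitrary. For suitable uniformly bounded fields $\sigma_k$, which depend on $\nu$, a layer of almost stagnant fluid grows from each wall at a speed independent of $\nu$. Thus the separation is linear in time, as allowed by the bound of \cite{VY}, and the dissipation does not vanish. To our knowledge, this is the first example of failure of the inviscid limit for \eqref{SNS} with a smooth Euler flow in a fixed smooth domain. The phenomenon is caused by the wall, unlike the anomalous dissipation obtained on the torus by means of a force \cite{BD} or of a noise of non vanishing intensity \cite{Agr2}.

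The proof has a probabilistic part and a deterministic part. The first one rests on the fact that a noise of very small correlation length acts as an additional viscosity. This idea is due to Galeati \cite{Gal}. It was developed for three dimensional fluids in \cite{FL} and near walls in \cite{FGL}, and maximal regularity was brought into it in \cite{Agr1}. We observe that the additional viscosity can be tuned to produce \emph{any} stress which is pointwise small with respect to $\tn|\nabla u|$.

The second part is the construction of a flow which solves the Navier-Stokes equations up to such a stress. Near the wall, weak streamwise rolls lift slow fluid, by the mechanism of \cite{EP}. The momentum defect must then be carried from height $\nu$ to height $1$ with bounded dissipation. This is done by slender jets which merge repeatedly. Branching flows were proposed by Busse \cite{Bus}, and were constructed for optimal heat transport by Doering and Tobasco \cite{DT} and, without logarithmic losses, by Kumar \cite{Kum}. In those works the velocity does not have to satisfy a momentum equation. Here it does, and the admissible error vanishes wherever $\nabla u$ does. We merge the jets by turning a striped pattern inside a cell, in the spirit of the mixing flows of \cite{Dep}, \cite{ACM}. The equation is then restored by a relaxation lemma, which ends with a fine oscillation producing Taylor dispersion \cite{Tay}.

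Section \ref{results} contains the setting and the statements. In Section \ref{scaling} we reduce the stochastic problem to a deterministic one. The jets are built in Section \ref{jets}, and the proofs of the main theorems are completed in Section \ref{proofs}. Section \ref{second grade} deals with second-grade fluids.

\section{Main Results}\label{results}
The following setting is fixed throughout.
\begin{hypothesis}\label{general}
\begin{itemize}
\item $0<T<+\infty$.
\item $D=(\R/2\pi\mathbb Z)^2\times(0,1)$, with the Lebesgue measure normalized to have mass one.
\item $\bar u=e_1=(1,0,0)$, which is a stationary solution of \eqref{Euler}.
\end{itemize}
\end{hypothesis}
We write $d_D(x)=\min(x_3,1-x_3)$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the scalar product and the norm of $L^2(D)$. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence free fields. The norm of $V$ is $\|\nabla\cdot\|$. Let $P$ be the orthogonal projection on $H$ and $A=P\Delta$ the Stokes operator. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv R)_i=\sum_j\partial_jR_{ij}$.

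\begin{hypothesis}\label{noise}
\begin{itemize}
\item The $\sigma_k=\sigma_k(x,t)$ are finitely many deterministic, smooth, divergence free fields, compactly supported in $D\times[0,T]$.
\item $\sum_k\|\sigma_k\|_{L^\infty(D\times(0,T))}^2\le1$.
\end{itemize}
\end{hypothesis}
Put $G^ku=P(\sigma_k\cdot\nabla u)$. System \eqref{SNS} is understood in its It\^o form.

\begin{definition}\label{weak}
A weak solution of \eqref{SNS} consists of a filtered probability space, independent Brownian motions $W^k$ on it, and an adapted process $u$ with paths in $C_w([0,T];H)\cap L^2(0,T;V)$, such that for every $\phi\in V$, almost surely, for every $t\in[0,T]$,
\begin{align}
&\langle u(t)-u_0,\phi\rangle+\int_0^t\Big(\nu\langle\nabla u,\nabla\phi\rangle-\langle u\otimes u,\nabla\phi\rangle+\frac{\tn}2\sum_k\langle G^ku,G^k\phi\rangle\Big)ds=\sqrt{\tn}\sum_k\int_0^t\langle G^ku,\phi\rangle dW^k_s,\label{weak form}\\
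&\|u(t)\|^2+2\nu\int_0^t\|\nabla u\|^2ds\le\|u_0\|^2.\label{energy}
\end{align}
\end{definition}
Weak solutions exist for every $u_0\in H$, by the compactness method of \cite{FG}; see also \cite{GC}. Inequality \eqref{energy} holds pathwise because the Galerkin approximations of the Stratonovich equation satisfy it as an equality. Uniqueness is not known, and our result applies to all weak solutions.

\begin{theorem}\label{main}
Assume Hypothesis \ref{general} and let $\varepsilon>0$. There exist $\gamma,\nu_0,C_0>0$ such that, for every $\nu\in(0,\nu_0]$, there are fields $\sigma_k^\nu$ satisfying Hypothesis \ref{noise} and a smooth deterministic $u_0^\nu\in V$ with the following properties.
\begin{enumerate}
\item $\|u_0^\nu\|_{L^\infty}\le2$ and $\|u_0^\nu-\bar u\|^2\le C_0\nu$.
\item Every weak solution $u^\nu$ of \eqref{SNS} with $\tn=\varepsilon\nu$ and initial condition $u_0^\nu$ satisfies, with probability at least $1-\nu$, for all $t\in[0,T]$,
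\begin{gather}
\|u^\nu(t)-\bar u\|^2\ge\gamma t-\nu,\qquad 2\nu\int_0^t\|\nabla u^\nu\|^2ds\ge\gamma t-C_0\nu,\label{failure}\\
\|u^\nu(t)-1_{\{d_D>\gamma t\}}\bar u\|^2\le\varepsilon\gamma t+C_0\nu.\label{wake}
\end{gather}
\item The solution $u$ of \eqref{SNS} with $\tn=0$ and the same initial condition satisfies $\sup_{t\le T}\|u(t)-\bar u\|^2\le C_0\nu^{1/4}$.
\end{enumerate}
The number of fields $\sigma_k^\nu$ is an absolute constant.
\end{theorem}

Theorem \ref{main} is deduced from the following deterministic statement.

\begin{theorem}\label{det}
Assume Hypothesis \ref{general} and let $\varepsilon>0$. There exist $\gamma\in(0,\frac1{8T}]$ and $\nu_0,C_0>0$ such that, for every $\nu\in(0,\nu_0]$, there are a divergence free $U^\nu\in C^\infty(\overline D\times[0,T];\R^3)$ vanishing on $\partial D$, a pressure $p$ and a measurable matrix field $R$ with
\begin{align}\label{inclusion}
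\partial_tU^\nu+U^\nu\cdot\nabla U^\nu+\nabla p=\nu\Delta U^\nu+\dv R,\qquad |R|\le\varepsilon\nu|\nabla U^\nu|\quad\text{a.e.}
\end{align}
Moreover $U^\nu(0)$ does not depend on $x_1$, $|U^\nu|\le2$, and
\begin{align}\label{shape}
|U^\nu|\le\varepsilon\ \text{ where }d_D\le\gamma t,\qquad |U^\nu-\bar u|\le C_0\exp\Big(-\frac{\gamma(d_D-\gamma t)}{2\nu}\Big)\ \text{ everywhere}.
\end{align}
\end{theorem}

\begin{remark}
The walls are essential. On the three dimensional torus $\int u$ is conserved by \eqref{SNS}, so \eqref{energy} gives $\|u(t)-\bar u\|\le\|u_0-\bar u\|$ for every transport noise.
\end{remark}

\begin{remark}
The right hand side of \eqref{inclusion} can be written as $\nu\dv(\mathcal A\nabla U^\nu)$, where $\mathcal A(x,t)$ is a symmetric operator on matrices and $|\mathcal A-I|\le\varepsilon$. Hence no argument which tolerates a uniformly small measurable perturbation of the viscosity can prove the inviscid limit for all initial conditions converging in $L^2$. Theorem \ref{det} thus plays a role similar to that of Scheffer's example \cite{Sch} in the regularity problem.
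\end{remark}

\begin{remark}
We do not settle the case $\tn=0$, since our $\gamma$ tends to zero with $\varepsilon$. The fields $\sigma_k^\nu$ depend on time and on $\nu$. They are bounded uniformly in $L^\infty$ but not in $W^{1,\infty}$, as is usual in scaling limits, while in \cite{Luo2} and \cite{GC} they are fixed. Our construction needs three space dimensions.
\end{remark}

The letter $C$ denotes absolute constants, whose value may vary. Any other dependence is displayed by a subscript or stated explicitly.

\section{Scaling Limit}\label{scaling}
The aim of this section is the following result.

\begin{proposition}\label{realization}
There are absolute constants $\varepsilon_0,\varepsilon_1\in(0,1)$ with the following property. Let $0<\tn\le\varepsilon_0\nu$, and let $U\in C^\infty(\overline D\times[0,T];\R^3)$ be divergence free, vanish on $\partial D$ and satisfy
\begin{align*}
\partial_tU+U\cdot\nabla U+\nabla p=\Big(\nu+\frac{\tn}{80}\Big)\Delta U+\dv R,\qquad|R|\le\varepsilon_1\tn|\nabla U|.
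\end{align*}
Then for every $\delta>0$ there are fields $\sigma_k$ as in Hypothesis \ref{noise}, whose number is an absolute constant, such that every weak solution of \eqref{SNS} with $u_0=U(0)$ satisfies, with probability at least $1-\delta$, for all $t\in[0,T]$,
\begin{align*}
\|u(t)-U(t)\|+\Big|\,2\nu\int_0^t\|\nabla u\|^2ds+\|U(t)\|^2-\|U(0)\|^2\Big|\le\delta.
\end{align*}
\end{proposition}

\subsection{Preliminaries}
For an orthonormal pair $(\omega,k)$ in $\R^3$ and a matrix $F$, put $P_k=I-k\otimes k$ and $\cM_{\omega,k}F=(P_kF\omega)\otimes\omega$. The operator $\cM_{\omega,k}$ is symmetric and nonnegative.

\begin{lemma}\label{algebra}
There are $\varepsilon_1\in(0,1)$, finitely many orthonormal pairs $(\omega_l,k_l)$ and weights $m_l>0$ with $\sum m_l=1$ such that the following holds. If $\operatorname{tr}F=0$ and $|R|\le16\varepsilon_1|F|$, there are $c_l\in[0,2m_l]$ and $q\in\R$, Borel functions of $(F,R)$, with
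\begin{align*}
\sum_lc_l\cM_{\omega_l,k_l}F=\tfrac15F+\tfrac1{30}F^T+R+qI.
\end{align*}
\end{lemma}
\begin{proof}
Under the rotation invariant probability on the pairs, the mean of $k_ik_m\omega_j\omega_n$ is $\frac2{15}\delta_{im}\delta_{jn}-\frac1{30}(\delta_{ij}\delta_{mn}+\delta_{in}\delta_{mj})$. This follows from isotropy, $|k|=|\omega|=1$ and $k\cdot\omega=0$. So the mean $\overline\cM$ of $\cM_{\omega,k}$ maps a trace free $F$ to $\frac15F+\frac1{30}F^T$. The measure has full support, hence $\overline\cM$ lies in the relative interior of the convex hull of the $\cM_{\omega,k}$. We can therefore write it as a finite convex combination $\sum m_l\cM_{\omega_l,k_l}$, with positive weights, of operators which span the same linear space as all the $\cM_{\omega,k}$.

Let $F\ne0$ be trace free. We claim that $I$ and the $\cM_{\omega_l,k_l}F$ span all matrices. A matrix $F'$ orthogonal to all of them is trace free and satisfies
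\begin{align*}
(\omega\cdot F'\omega)(\omega\cdot F\omega)+(\omega'\cdot F'\omega)(\omega'\cdot F\omega)=0\quad\text{for all orthonormal }\omega,\omega'.
\end{align*}
Choosing $\omega'\perp F\omega$ we see that the first product vanishes. Then the second one vanishes for every $\omega'\perp\omega$, so the polynomial $|F\omega\times\omega|^2|F'\omega\times\omega|^2$ is zero. Hence $F$ or $F'$ is a multiple of $I$, which forces $F'=0$.

By the claim and the compactness of $\{|F|=1\}$, the solution of least norm of $\sum c_l'\cM_{\omega_l,k_l}F-q'|F|I=R$ is continuous in $(F,R)$ and satisfies $|c_l'|\le C|R|/|F|$. Take $c_l=m_l+c_l'$ and $\varepsilon_1$ small. For $F=0$ take $c_l=m_l$.
\end{proof}

We also use the following estimates for the Stokes semigroup. Let $f$ and $g=(g_k)_k$ be adapted, and
\begin{align*}
v(t)=\int_0^te^{\nu(t-s)A}f\,ds+\sum_k\int_0^te^{\nu(t-s)A}g_k\,dW^k_s.
\end{align*}
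Then, with $L^4(X)=L^4(\Omega\times(0,T);X)$,
\begin{align}
\|v\|_{L^4(V)}&\le C\nu^{-1}\|f\|_{L^4(V')}+C\nu^{-1/2}\|g\|_{L^4(\ell^2(H))},\label{maxreg}\\
\|v\|_{L^4(\Omega;C^{1/8}([0,T];H))}&\le C_{\nu,T}\big(\|f\|_{L^4(V')}+\|g\|_{L^4(\ell^2(H))}\big).\label{holder}
\end{align}
Estimate \eqref{maxreg} is the deterministic \cite{dS} and stochastic \cite[Theorem 1.1]{NVW} maximal $L^4$ regularity of a positive self-adjoint operator. The powers of $\nu$ come from a change of the time scale. In \eqref{holder}, the first integral belongs to $W^{1,4}(0,T;V')\cap L^4(0,T;V)\subset C^{1/8}([0,T];H)$, and the second is estimated by the factorization method \cite[Chapter 5]{DZ}.

\subsection{The Linear Equation}
Let $U,R$ be as in Proposition \ref{realization}. Apply Lemma \ref{algebra} at each point to $(\nabla U,16R/\tn)$, and set
\begin{align*}
a_l=\sqrt{c_l/8},\qquad\cM(x,t)=\frac{\tn}2\sum_la_l^2\cM_{\omega_l,k_l}.
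\end{align*}
Since $(\nabla U)^T$ and $qI$ are orthogonal to $\nabla\phi$ for $\phi\in V$,
\begin{align}\label{limit eq}
\langle\partial_tU,\phi\rangle+\langle(\nu+\cM)\nabla U,\nabla\phi\rangle=\langle U\otimes U,\nabla\phi\rangle,\qquad\phi\in V.
\end{align}
Choose $a_l^N\in C_c^\infty(D\times(0,T))$ with $0\le a_l^N\le\sqrt{m_l}/2$ and $a_l^N\to a_l$ a.e. Then choose $\xi_l=\xi_l^N\in\mathbb Z^3$ with $\xi_l/|\xi_l|\to k_l$ and $|\xi_l|\ge N(1+\|\nabla a_l^N\|_{L^\infty})$. We define real fields, depending on $N$, by
\begin{align*}
\sigma_{2l-1}+i\sigma_{2l}=\curl\Big(i\,a_l^N\frac{\xi_l\times\omega_l}{|\xi_l|^2}e^{i\xi_l\cdot x}\Big)=a_l^N\omega_le^{i\xi_l\cdot x}+o(1).
\end{align*}
The remainder is uniform, so Hypothesis \ref{noise} holds for large $N$.

For $f\in C_c^\infty(D;\R^3)$ we have
\begin{align*}
fe^{i\xi\cdot x}=\curl\Big(i\frac{\xi\times f}{|\xi|^2}e^{i\xi\cdot x}\Big)-\nabla\Big(i\frac{\xi\cdot f}{|\xi|^2}e^{i\xi\cdot x}\Big)+O(|\xi|^{-1}).
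\end{align*}
By density, $P(fe^{i\xi_l\cdot x})-(P_{k_l}f)e^{i\xi_l\cdot x}\to0$ in $L^2$ for every $f\in L^2$. Consequently, for every $\varphi\in L^2(0,T;V)\cap L^\infty(0,T;H)$,
\begin{align}\label{two limits}
\frac{\tn}2\sum_kG^k\varphi\otimes\sigma_k\to\cM\nabla\varphi\ \text{ in }L^2(D\times(0,T)),\qquad\sigma_k\cdot\nabla\varphi\to0\ \text{ in }L^4(0,T;V').
\end{align}
For the second limit, note that $\sigma_k\cdot\nabla\varphi$ tends to zero weakly in $L^2$ at almost every time, and that $\|\sigma_k\cdot\nabla\varphi\|_{V'}\le\|\varphi\|$.

Consider the linear equation obtained from \eqref{weak form} by replacing $u\otimes u$ with the given field $U\otimes U$, with initial condition $U(0)$.

\begin{lemma}\label{linear}
If $\varepsilon_0$ is small enough, this equation has a unique solution $v=v^N\in L^4(V)$. The sequence $v^N$ is bounded in $L^4(V)$, and $\sup_{t\le T}\|v^N(t)-U(t)\|\to0$ in probability.
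\end{lemma}
\begin{proof}
We have $\sum_k\|G^kv\|^2\le\|\nabla v\|^2$. By \eqref{maxreg}, the mild formulation is a fixed point problem in $L^4(V)$ with Lipschitz constant at most $C(\varepsilon_0+\sqrt{\varepsilon_0})\le\frac12$. This gives the solution and the uniform bound. By \eqref{holder}, $v^N$ is also bounded in $L^4(\Omega;C^{1/8}([0,T];H))$.

Fix $t$ and $\phi\in H$. Let $\varphi\in L^2(0,t;V)\cap H^1(0,t;V')$ solve the backward parabolic problem
\begin{align*}
\langle\partial_s\varphi,\psi\rangle=\langle(\nu+\cM)\nabla\varphi,\nabla\psi\rangle\quad(\psi\in V),\qquad\varphi(t)=\phi.
\end{align*}
It\^o's formula and \eqref{limit eq} give
\begin{align*}
\langle v(t)-U(t),\phi\rangle=\int_0^t\Big\langle\nabla v,\cM\nabla\varphi-\frac{\tn}2\sum_kG^k\varphi\otimes\sigma_k\Big\rangle ds-\sqrt{\tn}\sum_k\int_0^t\langle v,\sigma_k\cdot\nabla\varphi\rangle dW^k_s.
\end{align*}
By \eqref{two limits} this tends to zero in $L^2(\Omega)$. We take as $\phi$ the eigenfunctions of $A$, and control the high modes by the bound in $L^4(V)$. We obtain $\mathbb E\int_0^T\|v-U\|^2dt\to0$, and the H\"older bound makes the convergence uniform in time.
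\end{proof}

\subsection{The Nonlinear Equation}
\begin{proof}[Proof of Proposition \ref{realization}]
Let $u$ be any weak solution, and let $v$ be given by Lemma \ref{linear} on the same probability space. The $G^k$ are skew-symmetric. Hence all the terms containing the noise cancel in It\^o's formula, and
\begin{align}
\|v(t)\|^2+2\nu\int_0^t\|\nabla v\|^2ds&=\|U(0)\|^2-2\int_0^t\langle U\cdot\nabla U,v\rangle ds,\label{energy v}\\
\langle u(t),v(t)\rangle+2\nu\int_0^t\langle\nabla u,\nabla v\rangle ds&=\|U(0)\|^2+\int_0^t\big(\langle u\otimes u,\nabla v\rangle+\langle U\otimes U,\nabla u\rangle\big)ds.\notag
\end{align}
These identities are first written for the projections on finitely many eigenfunctions of $A$. The passage to the limit is allowed because $u\otimes u\in L^{4/3}(0,T;L^2)$ and $v\in L^4(0,T;V)$. Combining them with \eqref{energy}, we get for $w=u-v$
\begin{align*}
\frac12\|w(t)\|^2+\nu\int_0^t\|\nabla w\|^2ds\le\int_0^t\big(\langle v\otimes v-U\otimes U,\nabla w\rangle-\langle w\cdot\nabla v,w\rangle\big)ds.
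\end{align*}
Since $\|w\|_{L^4}^2\le C\|w\|^{1/2}\|\nabla w\|^{3/2}$, the inequalities of Young and Gr\"onwall yield
\begin{align*}
\sup_{t\le T}\|w\|^2+\int_0^T\|\nabla w\|^2dt\le C_\nu\exp\Big(C_\nu\int_0^T\|\nabla v\|^4dt\Big)\int_0^T\|v\otimes v-U\otimes U\|^2dt.
\end{align*}
The last integrand is at most $C_U\|v-U\|^2+C\|v-U\|\|\nabla(v-U)\|^3$. By Lemma \ref{linear} the right hand side tends to zero in probability as $N\to\infty$, and its law does not depend on the choice of $u$. The statement on the dissipation follows from \eqref{energy v}, because $\langle U\cdot\nabla U,U\rangle=0$. It remains to take $N$ large.
\end{proof}

\section{Branching Jets}\label{jets}
\subsection{Preliminaries}
We describe an array of slender jets by its longitudinal velocity $s(z,y,t)\in\R$ and its transverse velocity $b(z,y,t)\in\R^2$. Here $z\in\R^2$ ranges over the cross section and $y$ is the height. In this section $\nabla$, $\dv$, $\Delta$ and $\nabla^\perp=(-\partial_2,\partial_1)$ act on the cross section only. All functions are periodic in $z$, with a period which is locally constant in $(y,t)$, and $\langle f\rangle$ is the mean in $z$. We call a function \emph{even} if it is even in $z_1$ and in $z_2$.

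A smooth pair $(s,b)$ is \emph{admissible} if $s$ is even, $b_i$ is odd in $z_i$ and even in the other variable, and
\begin{align*}
\langle s\rangle=0,\qquad\langle s^2\rangle=\tfrac12,\qquad\dv b+\partial_ys=0.
\end{align*}
The residual of the longitudinal momentum equation is
\begin{align*}
\cE(s,b)=\partial_ts+s\partial_ys+b\cdot\nabla s-\Delta s=\partial_ts+\partial_y(s^2)+\dv(sb-\nabla s).
\end{align*}
For an admissible pair, $\cE$, $b$ and $sb$ have zero mean. We denote by $\cN f=(f-\langle f\rangle)/(2\langle f^2\rangle-2\langle f\rangle^2)^{1/2}$ the normalization which enforces the first two conditions.

Passing to \emph{units of order $j$} means dividing $z$ by $2^j$, dividing $y,t$ by $4^j$ and multiplying $b$ by $2^j$. This preserves admissibility, and also relations of the form $\cE=\dv r$, $|r|\le\theta|\nabla s|$. The rescaled cross sectional variable is called $X$.

Our objects will depend on a parameter $\delta\in(0,\frac12]$. A function is \emph{tame} if each of its derivatives in $(X,y,t)$, including the one of order zero, is bounded by a power $\delta^{-N}$ with $N$ independent of $\delta$. In the next two lemmas the exponents in the conclusions depend only on those in the assumptions.

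\begin{lemma}\label{divergence}
Let $f(X)$ be bounded, $8\pi$-periodic and of zero mean.
\begin{enumerate}
\item If $f$ has zero mean on every strip $k\pi<X_1<(k+1)\pi$, then $f=\dv r$ with $|r|\le C\|f\|_{L^\infty}|\sin X_1|$. This applies if $f$ is even and $2\pi$-periodic in $X_1$.
\item Let $s$ be tame and $8\pi$-periodic. Assume that $|\partial_1s|\ge\delta^N|\sin X_1|$, and that $|\nabla s|\ge\delta^N$ at some point of each line $X_1=k\pi$. Then $f=\dv r$ with $|r|\le\delta^{-N'}\|f\|_{L^\infty}|\nabla s|$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the strip $0<X_1<\pi$ put $\bar f(X_2)=\frac12\int_0^\pi f\,dX_1$ and
\begin{align*}
r_1=\int_0^{X_1}\big(f(x,X_2)-\bar f(X_2)\sin x\big)dx,\qquad r_2=\sin X_1\int_0^{X_2}\bar f.
\end{align*}
This field is periodic in $X_2$, vanishes on both sides of the strip and satisfies the bound. The other strips are treated in the same way.

In the second case, each line contains the center of a disc, of radius a power of $\delta$, on which $|\nabla s|\ge\delta^N/2$. Choose a smooth field $r^0$ supported in these discs, with fluxes across the lines such that $f-\dv r^0$ has zero mean on every strip. We can take $|r^0|+|\nabla r^0|\le\delta^{-N''}\|f\|_{L^\infty}$. Then apply the first part.
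\end{proof}

\subsection{A Relaxation Lemma}
In this subsection functions have periods $2\pi$ in $X_1$ and $4\pi$ in $X_2$. Even functions are determined by their values on the cell $Q=[0,\pi]\times[0,2\pi]$, and all level sets are taken in $Q$. We write $[X_i]$ for the distance of $X_i$ from the endpoints of its range. The next lemma removes from $\cE$ any term which has the sign of an additional diffusion once it is integrated over the superlevel sets of $s$.

\begin{lemma}\label{relaxation}
Let $(s,b)$ be tame and admissible, with $-\partial_is\ge\lambda[X_i]$ on $Q$ for $i=1,2$, where $\lambda=\delta^N$. Let $g$ be tame, even and of zero mean, and assume that for all $(y,t)$
\begin{align}\label{sign}
\int_{\{s>\xi\}}g\,dX\le0\qquad\text{for every }\xi\in\R.
\end{align}
Then there is a tame admissible pair $(\hat s,\hat b)$ with $|\nabla\hat s|\ge\frac13|\nabla s|$ and
\begin{align*}
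\cE(\hat s,\hat b)=\cE(s,b)-g+\dv r,\qquad|r|\le C\delta|\nabla\hat s|.
\end{align*}
It coincides with $(s,b)$ on every open set of values of $(y,t)$ for which $g$ vanishes identically.
\end{lemma}
\begin{proof}
We denote by $K$ powers of $1/\delta$ which are determined by $s,b,g$ alone. We use four lengths $\rho\gg\rho_1\gg\rho_2\gg\rho_3$. They are chosen in this order, and each is a sufficiently high power of $\delta$. Let $\chi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The function $\Xi(x)=\sqrt{x_+}\,(1-\chi(4x/(\delta\lambda)))$ is smooth, and $0\le x_+-\Xi(x)^2\le\delta\lambda/2$.

\step{Step 1: the corners.} The critical points of $s$ are the corners of $Q$, and there no error is allowed. We first cancel $g$ at the corners by changing the Hessian of $s$. Let $\zeta(x)=-\int_{|x|}^\infty x'\chi(x'/\rho)dx'$. It is supported in $[-2\rho,2\rho]$, and
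\begin{align*}
|\zeta|\le C\rho^2,\qquad x\zeta'\ge0,\qquad-C\le\zeta''\le1,\qquad\zeta''=1\ \text{ on }[-\rho,\rho].
\end{align*}
On $Q$ we put, with $q$ ranging over the corners,
\begin{align*}
\ts=s+\sum_q\big(a_{q,1}\zeta(X_1-q_1)\chi(X_2-q_2)+a_{q,2}\zeta(X_2-q_2)\chi(X_1-q_1)\big),\qquad\tilde g=g-\Delta(\ts-s).
\end{align*}
We choose tame coefficients $a_{q,i}(y,t)$, with $a_{q,i}\le0$ if $q_i=0$ and $a_{q,i}\ge0$ otherwise, as follows. Letting $\xi$ tend to $\max s$ and to $\min s$ in \eqref{sign}, and using $\langle g\rangle=0$, we get $g(0,0)\le0\le g(\pi,2\pi)$. At these two extreme corners we take $a_{q,1}=g(q)$ and $a_{q,2}=0$. At the other two corners both signs are available, and we use the values $\Xi(g(q))^2$ and $-\Xi(-g(q))^2$.

By these sign choices, and because $\chi'(X_i-q_i)=0$ when $[X_i]\le1$, for small $\rho$ we have
\begin{align}\label{monotone}
-\partial_i\ts\ge-\tfrac9{10}\partial_is\ \text{ on }Q,\qquad|\tilde g|\le K,\qquad|\tilde g|\le\delta\lambda\ \text{ where }[X_1],[X_2]\le\rho.
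\end{align}
Each level set of $\ts$ is the graph of a decreasing function, and has its endpoints on $\partial Q$. Put $I(\xi)=\int_{\{\ts=\xi\}}|\nabla\ts|$. Let $\varrho(\xi)$ be the side of the smallest square at an extreme corner which contains this curve, with $\varrho=1$ if there is no such square of side less than $1$. The projection of the curve on one of the axes contains an interval of length $\varrho$ adjacent to an endpoint. Therefore
\begin{align}\label{lower I}
I(\xi)\ge\lambda\varrho(\xi)^2/3.
\end{align}
We claim that
\begin{align}\label{sign tilde}
\int_{\{\ts>\xi\}}\tilde g\le\delta I(\xi).
\end{align}
Suppose that $\varrho<1$ and that the square is at the maximum $q=(0,0)$. On this square
\begin{align*}
\tilde g=g-g(q)\zeta''(X_1)\le g-g(q)\le K\varrho,
\end{align*}
so the integral is at most $K\varrho^3$. At the minimum we obtain the same bound by integrating $-\tilde g$ over $\{\ts<\xi\}$. By \eqref{lower I}, this proves \eqref{sign tilde} when $K\varrho\le\delta\lambda/3$. For the remaining levels $I\ge1/K$. Moreover $(\ts,\tilde g)=(s,g)$ outside a set of area $C\rho$, so by \eqref{sign} the integral is at most $K\rho$. The claim follows for small $\rho$.

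\step{Step 2: the edges.} For $m=1,2$ let $Q_m=\{X\in Q:[X_1],[X_2]\ge\rho_m\}$. Define $r^1=(r_1^1,r_2^1)$ by
\begin{align*}
r_1^1=\sum_{q_1\in\{0,\pi\}}\chi\Big(\frac{X_1-q_1}{\rho_1}\Big)\int_{q_1}^{X_1}\tilde g\,dX_1,\qquad r_2^1=\sum_{q_2\in\{0,2\pi\}}\chi\Big(\frac{X_2-q_2}{\rho_1}\Big)\int_{q_2}^{X_2}(\tilde g-\partial_1r_1^1)\,dX_2.
\end{align*}
This field is tangent to $\partial Q$, and $g_1=\tilde g-\dv r^1$ is supported in $Q_1$. In the four squares of \eqref{monotone} we have $|r_i^1|\le C\delta\lambda[X_i]$. Elsewhere $|r^1|\le K\rho_1$ and $|\nabla\ts|\ge\lambda\rho/2$. Hence $|r^1|\le C\delta|\nabla\ts|$, and \eqref{sign tilde} gives
\begin{align}\label{sign one}
\int_Qg_1=0,\qquad\int_{\{\ts>\xi\}}g_1\le C\delta I(\xi).
\end{align}

\step{Step 3: an eddy flux.} Let $0\le\chi_2\le1$ be a tame cut-off, supported in the interior of $Q_2$ and equal to $1$ where $[X_1],[X_2]\ge2\rho_2$. Put $I_2(\xi)=\int_{\{\ts=\xi\}}\chi_2|\nabla\ts|$. On a level curve, $|\nabla\ts|$ times the length element equals $|\partial_1\ts||dX_2|+|\partial_2\ts||dX_1|$. Since $|\partial_i\ts|\le K[X_i]$, it follows that $I-I_2\le K\rho_2$. By \eqref{lower I} we get $I_2\ge I/2\ge\lambda\rho_1^2/6$ on the interval $\ts(Q_1)$. Define
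\begin{align*}
k(\xi)=-\frac1{I_2(\xi)}\int_{\{\ts>\xi\}}g_1
\end{align*}
on this interval. Outside it the integral vanishes, and we set $k=0$. By \eqref{sign one}, $k\ge-C\delta$. Near $Q_2$ the functions $(\ts,X_2)$ are tame coordinates with a tame inverse, so $k$ is tame.

The function $g_2=g_1-\dv(k(\ts)\chi_2\nabla\ts)$ has zero integral on every set $\{\ts>\xi\}$. Differentiating in $\xi$, the integral of $(g_2/\partial_1\ts)\,dX_2$ along each level curve vanishes. Let $\psi$ be the primitive of this form along the level curves, starting from $\partial Q$. Then $\psi$ is tame and $\dv(\psi\nabla^\perp\ts)=g_2$. It is supported in $Q_2$, because a monotone curve meets a rectangle in a single arc. Altogether,
\begin{align}\label{eddy}
\tilde g=\dv(Z+r^2),\qquad Z=\Xi(k(\ts)\chi_2)^2\nabla\ts+\psi\nabla^\perp\ts,\qquad|r^2|\le C\delta|\nabla\ts|.
\end{align}

\step{Step 4: realization of the flux by advection.} Let $\mathbf a=(1,1)/\sqrt2$ and $\mathbf n=(-1,1)/\sqrt2$, and denote the corresponding derivatives by subscripts. By monotonicity $|\ts_a|\ge|\nabla\ts|/\sqrt2$ on $Q$. Hence
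\begin{align*}
Z=\tfrac12w^2\ts_a\mathbf a+\psi_0\nabla^\perp\ts,\qquad w=\sqrt2\,\Xi(k(\ts)\chi_2)\frac{|\nabla\ts|}{|\ts_a|},\qquad\psi_0=\frac{Z\cdot\mathbf n}{\ts_a},
\end{align*}
as one checks by taking the scalar products with $\nabla\ts$ and with $\mathbf n$. The functions $w$ and $\psi_0$ are tame and supported in $Q_2$. With $\vartheta=\mathbf n\cdot X/\rho_3$, set
\begin{align*}
s'=\ts-\rho_3w\ts_a\sin\vartheta,\qquad\psi'=\psi_0+w\cos\vartheta.
\end{align*}
We extend $s'$ as an even function, and $\psi'$ as an odd function of each variable. Below, $O_*(\rho_3)$ stands for terms which are supported in $Q_2$ and bounded by $\rho_3$ times a power of $1/\delta$ independent of $\rho_3$. For small $\rho_3$ they are bounded by $\delta|\nabla\ts|/10$. In particular $|\nabla s'|\ge|s'_a|\ge\frac12|\nabla\ts|$.

Since $\nabla^\perp s'=s'_a\mathbf n-s'_n\mathbf a$, the components of $\nabla s'+\psi'\nabla^\perp s'$ along $\mathbf n$ and $\mathbf a$ are, up to $O_*(\rho_3)$,
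\begin{align*}
\ts_n+\psi_0\ts_a\qquad\text{and}\qquad\ts_a-(\psi_0+w\cos\vartheta)(\ts_n-w\ts_a\cos\vartheta).
\end{align*}
Their means in $\vartheta$ are the components of $\nabla\ts+Z$. The oscillating terms have the form $f\cos(m\vartheta)\mathbf a$ with $m=1,2$. Such a term equals $-\nabla^\perp(\rho_3f\sin(m\vartheta)/m)+O_*(\rho_3)$. Using $\dv(s'\nabla^\perp\psi')=-\dv(\psi'\nabla^\perp s')$ and \eqref{eddy}, we conclude that
\begin{align}\label{laminate}
\dv(s'\nabla^\perp\psi')-\Delta s'=-\Delta s-g+\dv r^3,\qquad|r^3|\le C\delta|\nabla\ts|.
\end{align}

\step{Step 5: admissibility.} Define
\begin{align*}
\hat s=\cN s'=A_1s'+A_0,\qquad b'=-\nabla\Delta^{-1}\partial_y(\hat s-s),\qquad\hat b=b+b'+\nabla^\perp\psi'.
\end{align*}
This pair is tame and admissible. The phase $\vartheta$ does not depend on $(y,t)$. Hence $A_1-1$, $A_0$, $\hat s-s$, their first derivatives in $(y,t)$, and also $b'$ and $\dv b'$, are bounded by $K\rho^2$. In particular $|\nabla\hat s|\ge\frac25|\nabla\ts|\ge\frac13|\nabla s|$. The function $s''=A_1\ts+A_0$ satisfies $|s''-s|+|\nabla(s''-s)|\le K\rho$ and $\hat s-s''=O_*(\rho_3)$. By \eqref{laminate},
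\begin{align*}
\cE(\hat s,\hat b)-\cE(s,b)+g&=\dv\big(A_1r^3+(\hat s-s'')(b+b')\big)+f,\\
f&=\partial_t(\hat s-s)+\partial_y(\hat s^2-s^2)+\dv\big((s''-s)b+s''b'\big)-(A_1-1)(\Delta s+g).
\end{align*}
The function $f$ has zero mean and $|f|\le K\rho$. By the second part of Lemma \ref{divergence}, it is the divergence of a field bounded by $K\rho|\nabla s|\le\delta|\nabla s|$. Finally, all the corrections vanish where $g$ vanishes identically.
\end{proof}

\subsection{Doubling of the Wavelength}
We now turn stripes of period $2\pi$ into stripes of period $4\pi$, almost without changing the distribution of the values.

\begin{lemma}\label{rotation}
For small $d>0$ there is a smooth even function $S^0(X,\tau)$, with periods $2\pi$ and $4\pi$ and nonincreasing in $X_1$ and $X_2$ on $Q$, which equals $\cos X_1$ for $\tau\le\frac13$ and $\cos(X_2/2)$ for $\tau\ge\frac23$. Its derivatives of order $k$ are bounded by $C_kd^{-k}$. For every $\tau$, the function $S=S^0+d^2(\cos X_1+\cos(X_2/2))$ has the following properties.
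\begin{enumerate}
\item $|S-\cos\Phi|\le Cd$ for a function $\Phi$ on $Q$ whose values are uniformly distributed in $[0,\pi]$.
\item If $\xi\ge0$ and $E=\{S>\xi\}$ or $E=\{S<-\xi\}$, then for every $f\in C^1([-2,2])$
\begin{align}\label{rotation bounds}
\Big|\int_Ef(S)\partial_\tau S\Big|\le Cd^{1/4}\|f\|_{C^1}|E|,\qquad\Big|\int_E\Delta S\Big|\le C_1|E|,
\end{align}
where $C_1$ is an absolute constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p(\tau)=\min(1,(5\tau-2)_+)$ and $l_\tau(X)=(1-p)X_1/\pi+pX_2/(2\pi)$. On $Q$ put
\begin{align*}
\Phi(X,\tau)=\pi\,|\{X'\in Q:l_\tau(X')\le l_\tau(X)\}|/|Q|,
\end{align*}
and extend $\Phi$ as an even periodic function. For each $\tau$ it is uniformly distributed in $[0,\pi]$, and it is nondecreasing in $X_1$ and $X_2$ on $Q$. It is Lipschitz in $(X,\tau)$, since the law of $l_\tau$ has density at most $2$.

We convolve $\cos\Phi$ in each of the three variables with a rescaling of one symmetric decreasing mollifier, of radius $d$ in $X_1$ and $\tau$ and of radius $2d$ in $X_2$. This preserves monotonicity, because the convolution of two symmetric decreasing functions on a circle is symmetric decreasing. It multiplies $\cos X_1$ and $\cos(X_2/2)$ by the same factor $1+O(d^2)$. Dividing by this factor we obtain $S^0$. Since $|\nabla_{X,\tau}\cos\Phi|\le C\sin\Phi$,
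\begin{align}\label{pointwise}
d^{-1}|S-\cos\Phi|+|\nabla_{X,\tau}S|+d|\nabla^2S|\le C(\sin\Phi+d).
\end{align}
This proves the first property.

We prove \eqref{rotation bounds} for $E=\{S>\xi\}$; the other case follows on replacing $\Phi$ by $\pi-\Phi$. Suppose that $\Phi=\phi\ge C'd$ at some point of $\overline E$, with $C'$ large. By \eqref{pointwise}, all points with $\Phi\le\phi/2$ then belong to $E$. Hence $\Phi\le C(|E|+d)$ on $\overline E$. If $|E|\le d$, this gives $|\Delta S|\le C$ on $E$. If $|E|>d$, it gives $|\nabla S|\le C|E|$ on the curve $\{S=\xi\}$, whose length is at most $3\pi$. In both cases the second bound follows.

For the same reason, the first integral is at most $C\|f\|_{C^1}|E|(|E|+d)$. This is enough if $|E|\le d^{1/4}$. Otherwise, put $\tilde f=f1_{(\xi,\infty)}$. Up to the normalizing factor, $\partial_\tau S$ is an average of functions $\partial_\tau\cos\Phi'$, where $\Phi'$ is a translate of $\Phi$ in $(X,\tau)$ by at most $Cd$. The distribution of $\Phi'$ does not depend on $\tau$, so for almost every translate $\tilde f(\cos\Phi')\partial_\tau\cos\Phi'$ has zero mean. Moreover $|S-\cos\Phi'|\le Cd$, and $|\{|\cos\Phi'-\xi|\le Cd\}|\le C\sqrt d$. Therefore $\|\tilde f(S)-\tilde f(\cos\Phi')\|_{L^1}\le C\sqrt d\|f\|_{C^1}$. The integral is thus at most $C\sqrt d\|f\|_{C^1}\le Cd^{1/4}\|f\|_{C^1}|E|$.
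\end{proof}

\subsection{Construction of the Jets}
Given small numbers $\delta_0,c>0$, put
\begin{align*}
\delta_j=\frac{\delta_0}{(1+j)^2},\qquad y_0=3\delta_0,\qquad y_{j+1}=y_j+4^j\delta_j,\qquad h(t)=4\delta_0+ct.
\end{align*}
Note that $y_j$ is comparable with $4^j\delta_j$. The jets will join the heights $0$ and $h(t)$, and they will be thinnest at both ends. Fix a smooth concave function $\Lambda_1$ with $\Lambda_1(x)=\min(x,1-x)$ for $x\notin(\frac13,\frac23)$, and let
\begin{align*}
\Lambda(y,t)=h(t)\Lambda_1(y/h(t)).
\end{align*}
Let $j=j(y,t)$ be defined by $y_j\le\Lambda<y_{j+1}$, with $j=0$ if $\Lambda<y_0$.

\begin{proposition}\label{prop jets}
Let $\theta\in(0,\frac14]$. There are $\delta_0,c_0>0$ and a smooth $\bar\mu:\R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta_0,\infty)$, such that for every $c\in(0,c_0]$ there is an admissible pair $(s,b)$, defined for $y\in\R$ and $t\ge0$, with the following properties. The constants and the exponents $N$ may depend on $\theta$ as indicated, but not on $c$ or $j$.
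\begin{itemize}
\item[(a)] $\cE(s,b)=\bar\mu(\Lambda)s+\dv r$ with $|r|\le C\theta|\nabla s|$.
\item[(b)] The pair is $2^{j+3}\pi$-periodic, and with $N=N(\theta,k,l)$
\begin{align*}
|\nabla_z^k\nabla_{y,t}^ls|+2^j|\nabla_z^k\nabla_{y,t}^lb|\le C_{\theta,k,l}(1+j)^N2^{-j(k+2l)}.
\end{align*}
\item[(c)] Where $\Lambda\le y_0$, the pair is $2\pi$-periodic in $z_2$, $|s|\le2$ and $|\partial_2s|\ge\frac12|\sin z_2|$. Where $\Lambda\le2\delta_0$, it does not depend on $z_1$ and $b_1=0$. Where $\Lambda\le0$, $\partial_ys=0$ and $b=0$.
\item[(d)] Fix $(y,t)$. Let $f(z)$ be bounded, $2^{j+3}\pi$-periodic and of zero mean. If $\Lambda\le y_0$, assume also that $f$ is even and $2\pi$-periodic in the variable $z_2$. Then $f=\dv r$ with $|r|\le C_\theta(1+j)^{N(\theta)}4^j\|f\|_{L^\infty}|\nabla s|$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: the pattern.} Let $\varphi_j=\cos(2^{-j}z_2)$ for even $j$ and $\varphi_j=\cos(2^{-j}z_1)$ for odd $j$. In units of order $j$ we label the axes so that $\varphi_j=\cos X_1$. Then $\varphi_{j+1}=\cos(X_2/2)$ and $\varphi_{j-1}=\cos2X_2$.

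Let $n(y)$ be the piecewise affine function with $n(y_j)=j$ which is affine on $(-\infty,y_1]$. On $[y_j,y_{j+1}]$ let $S^0$ be the function of Lemma \ref{rotation} in units of order $j$, with $\tau=n-j$ and $d=d_j:=\delta_j^5$. For $y\le y_0$ let $S^0=\varphi_0$. Take a cut-off $\omega\in C_c^\infty((-\frac18,\frac98);[0,1])$ equal to $1$ near $[0,1]$, and put
\begin{align*}
S=S^0+\sum_{i\ge0}\omega(n-i)\,d_i^2\,(\varphi_i+\varphi_{i+1}).
\end{align*}
This function does not depend on $y$ near each $y_j$, so it is smooth. It equals $\varphi_0$ for $y\le2\delta_0$, and it is the function $S$ of Lemma \ref{rotation} for $n-j\in[\frac18,\frac78]$.

Let $M=8C_1+8$. Let $\mu_*$ be smooth, equal to $1$ on $[0,\frac14]$, to $M$ on $[\frac13,\frac23]$ and to $\frac14$ on $[\frac34,1]$, and monotone in between. Fix $\bar\mu$ as in the statement. Put $\mu=1-\bar\mu$ for $y\le y_0$, and $\mu=4^{-j}\mu_*(n-j)$ on $[y_j,y_{j+1}]$. The function $\mu$ will be the dissipation rate. The essential point is that it is integrable:
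\begin{align*}
\int_0^\infty\mu\,dy\le3\delta_0+M\sum_j\delta_j\le C\delta_0.
\end{align*}
From now on $S$, $n$, $\mu$ and $\bar\mu$ are evaluated at $\Lambda(y,t)$, unless another argument is shown. Let
\begin{align*}
\eta(y,t)=\int_0^y\mu(\Lambda(y',t))\,dy'.
\end{align*}
For $k\ge1$, the derivative $\partial_t^k$ of the integrand vanishes for $y'\le h/3$, is bounded by $C_kc^kh^{-k}\mu(h/3)$ in the middle third, and equals $c^k\mu^{(k)}(h-y')$ for $y'\ge2h/3$. The last expression can be integrated explicitly. It follows that
\begin{align}\label{eta}
0\le\eta\le C\delta_0,\qquad\partial_y\eta=\mu,\qquad|\partial_t\eta|\le Cc\,4^{-j},
\end{align}
and that $S$ and $\eta$ are tame in units of order $j$, with $\delta=\delta_j$, uniformly in $c$.

\step{Step 2: the profile.} The energy which is dissipated has to be supplied by a slow change of the profile of the jets. Define
\begin{align*}
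\beta(\phi)=\cos\phi\int_0^\phi\frac{\cos x}{\cos^2x+\theta^2}\,dx.
\end{align*}
This function is odd and $\pi$-periodic, and
\begin{align}\label{beta}
|\beta'\cos\phi+\beta\sin\phi-\cos\phi|=\frac{\theta^2|\cos\phi|}{\cos^2\phi+\theta^2}\le\frac\theta2.
\end{align}
Since $\beta'$ is smooth, even and $\pi$-periodic, there is an even $\Gamma\in C_c^\infty(\R)$ with $\Gamma(\cos\phi)=-\beta'(\phi)$. Our first approximation is the tame admissible pair
\begin{align*}
s=\cN\big(S+\eta\Gamma(S)\big)=F(S),\qquad b=-\nabla\Delta^{-1}\partial_ys,
\end{align*}
where the function $F$ depends on $(y,t)$. We write $\cE=\cE(s,b)$.

We call $\{|n-j|\le\frac13\}$ the \emph{stripe zone} of order $j$; for $j=0$ we include in it all of $\{n\le\frac13\}$. We call $\{\frac13\le n-j\le\frac23\}$ the \emph{rotation zone} of order $j$. In both zones we use units of order $j$, and we put $\hat\mu=4^j\mu\le4M$. By $o(1)$ we denote quantities which tend to zero as $\delta_0,c\to0$, for fixed $\theta$, uniformly in $j$ and in all the variables.

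In these units $|\partial_yn|+|\partial_tn|\le C/\delta_j$, and $d_j^{1/4}/\delta_j=o(1)$. In the stripe zone $S-\cos X_1$, its derivatives in $X$, and $\partial_\tau S$ are $O(d_j^2)$. In the rotation zone we have Lemma \ref{rotation}; taking $\xi=0$, the first bound in \eqref{rotation bounds} also holds with $E=Q$. Finally, $\beta'$ and $\beta'\cos\phi$ have zero mean. By these facts and \eqref{eta}, the first two moments of $S+\eta\Gamma(S)$ are $o(1)$ and $\frac12+o(1)$, and their first derivatives in $(y,t)$ are $o(1)$. Hence $F=\mathrm{id}+o(1)$ in $C^2([-2,2])$, and
\begin{align}\label{derivatives}
\partial_ys=\hat\mu\Gamma(S)+F'(S)\,\partial_\tau S\,\partial_yn+o(1),\qquad\partial_ts=F'(S)\,\partial_\tau S\,\partial_tn+o(1).
\end{align}

\step{Step 3: the stripe zones.} Here $s=\cos X_1+o(1)$ in $C^2$, and $|\partial_1s|\ge\frac12|\sin X_1|$. By \eqref{derivatives}, $\partial_ts=o(1)$, $\partial_ys=-\hat\mu\beta'(X_1)+o(1)$ and $b=(\hat\mu\beta(X_1),0)+o(1)$. For small $\delta_0$ and $c$, \eqref{beta} gives
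\begin{align}\label{stripes}
|\cE-(1-\hat\mu)s|\le\theta\max(1,\hat\mu).
\end{align}
Let $g_0=\cE+4\theta\Delta s$. We check \eqref{sign} for $g_0$ where $\hat\mu\ge1$. There
\begin{align*}
|g_0+(\hat\mu-1+4\theta)s|\le2\theta\hat\mu\le\tfrac12(\hat\mu-1+4\theta).
\end{align*}
If $\{s>\xi\}$ fills at most half of the cell, the average of $s$ on it is at least $\frac2\pi-o(1)\ge\frac12$. So the integral of $g_0$ on it is nonpositive. Otherwise the same argument shows that the integral on $\{s<\xi\}$ is nonnegative, which is equivalent because $\langle g_0\rangle=0$.

\step{Step 4: the rotation zones.} Here $\hat\mu=M$, and we check \eqref{sign} for $g_0$ again. Since $\int_{\{s>\xi\}}\Delta s\le0$, it suffices to check it for $\cE$. Write $\xi=F(\xi')$. Let $E=\{S>\xi'\}$ if $\xi'\ge0$, and $E=\{S<\xi'\}$ if $\xi'<0$. From $\dv(sb)=\dv((s-\xi)b)-\xi\partial_ys$, \eqref{derivatives} and \eqref{rotation bounds} we get
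\begin{align}\label{casimir}
\int_E\cE=\int_E\big(\partial_ts+(2s-\xi)\partial_ys-\Delta s\big)=M\int_E(2S-\xi')\Gamma(S)-F'(\xi')\int_E\Delta S+o(1)|E|.
\end{align}
Let $\xi'\ge0$. We claim that the average of $(2S-\xi')\Gamma(S)$ on $E$ is at most $-\frac14$. If $|E|\le d_j^{1/4}$, then $S$ and $\xi'$ are $1+o(1)$ on $E$, and $\Gamma(1)=-1/(1+\theta^2)$. If $|E|>d_j^{1/4}$, we replace $S$ by $\cos\Phi$. This changes $|E|$ and the integral by at most $C_\theta\sqrt{d_j}=o(1)|E|$. With $\xi'=\cos\phi$, $\phi\le\pi/2$, the average becomes
\begin{align*}
-\frac1\phi\int_0^\phi(2\cos x-\cos\phi)\beta'(x)\,dx=-\frac1\phi\int_0^\phi(\beta'\cos x+\beta\sin x)\,dx\le-\frac2\pi+\frac\theta2\le-\frac12,
\end{align*}
by an integration by parts and \eqref{beta}. This proves the claim. Hence \eqref{casimir} is at most $(-M/4+2C_1+1)|E|\le0$. For $\xi'<0$ we apply the claim to $-S$. Since $\Gamma$ is even, we find $\int_E\cE\ge0$, which is equivalent to \eqref{sign}.

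\step{Step 5: conclusion.} Fix $\delta_0$ and $c_0$ so that the previous steps hold. Let $\omega_1\in C_c^\infty((\frac18,\frac78);[0,1])$ be equal to $1$ on $[\frac14,\frac34]$, and put $\upsilon=\sum_{i\ge0}\omega_1(n-i)$. On the set $\{\frac18<n-j<\frac78\}$ we have $-\partial_is\ge d_j^2[X_i]/C$ on $Q$. There we apply Lemma \ref{relaxation}, with $\delta=\delta_j$ and $g=\upsilon g_0$. Elsewhere we keep $(s,b)$. We obtain a smooth admissible pair with $|\nabla\hat s|\ge\frac13|\nabla s|$ and
\begin{align*}
\cE(\hat s,\hat b)=\bar\mu\hat s+(1-\upsilon)(\cE-\bar\mu s)+\dv(r-4\theta\upsilon\nabla s),\qquad|r|\le C\delta_0|\nabla\hat s|.
\end{align*}
We used that $\upsilon=0$ and $\hat s=s$ where $\bar\mu\ne0$. Where $\upsilon\ne1$ we are in a stripe zone and $\hat\mu=1-\bar\mu$. By \eqref{stripes} and the first part of Lemma \ref{divergence}, $\cE-\bar\mu s$ is there the divergence of a field bounded by $C\theta|\nabla s|$. We may assume $\delta_0\le\theta$, and (a) follows for $(\hat s,\hat b)$.

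Property (b) is tameness, written in the original variables. Property (c) is clear from the construction. For $\Lambda\le y_0$, (d) is the first part of Lemma \ref{divergence}. For $\Lambda>y_0$ it follows from the second part, applied to $s$. Its assumptions hold in the rotation zones by strict monotonicity. They hold in the stripe zones because $S$ contains there either $d_j^2\cos(X_2/2)$ or $d_{j-1}^2\cos2X_2$ with coefficient one. All the fields $r$ above are given by explicit formulas, with discs which can be chosen locally constant in $(y,t)$, so they are measurable.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{det}}\label{proofs}
We first build a flow in the half space $x_3>0$ with unit viscosity. From the bottom to the top, it consists of a linear shear, a region where streamwise rolls are switched on, the jets, a moving region where the rolls are switched off, and a travelling wave of the heat equation.

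\medskip
\begin{proof}[Proof of Theorem \ref{det}]
We use four parameters, chosen in this order: a small $\kappa\le\frac15$ with $1/\kappa\in\mathbb N$, a large $a_0\ge2$, a large $L$, and a small $c\le1/a_0$. Let $(s,b)$ be given by Proposition \ref{prop jets} with $\theta=\kappa^4$, and write $\cE=\cE(s,b)$. Put
\begin{align*}
\kappa'=\sqrt{1-\kappa^2},\quad m_0=\kappa'/\kappa,\quad J_0=m_0a_0^2/2,\quad c_f=a_0c,\quad y=\frac{x_3-L}{a_0},\quad x_f(t)=2L+a_0h(t).
\end{align*}

\step{Step 1: the flow in the half space.} Let $a=a_0\chi_1(a_0\Lambda/L)$, where $\chi_1$ is smooth, nondecreasing, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[0,\infty)$. Then $a=0$ for $x_3\le L/2$ and for $x_3\ge x_f-L/2$. We write $\bar\mu=\bar\mu(\Lambda)$. The functions $a$ and $\bar\mu$ depend only on $x_3$ for $y\le h/2$, and only on $x_3-c_ft$ for $y\ge h/2$. Moreover $\bar\mu+a^2/2\ge1$.

We define the mean momentum flux $J$, the function $m=J/(\bar\mu+a^2/2)$ and the mean velocity $\Theta$. For $y\le h/2$ let $J=J_0$ and $\Theta=\int_0^{x_3}\bar\mu m\,dx_3$. For $\delta_0\le y\le h/2$ the function $\Theta$ has a constant value $\Theta_0$, which does not depend on $c$. For $y\ge h/2$ let
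\begin{align*}
J=J_0\exp\Big(-c_f\int_{x_f/2}^{x_3}\frac{\bar\mu}{\bar\mu+a^2/2}\,dx_3\Big),\qquad\Theta=\Theta_0+\frac{J_0-J}{c_f}.
\end{align*}
These functions are smooth, and everywhere
\begin{align}\label{mean}
\partial_3\Theta=\bar\mu m,\qquad J=\partial_3\Theta+\tfrac12a^2m,\qquad\partial_t\Theta=\partial_3J.
\end{align}
For small $c$ we have $J\ge\frac34J_0$, and hence $m\ge m_0/2\ge2$, for $x_3\le x_f$. We also have $m\le m_0$ where $\Lambda\ge0$, and $m=m_0$, $\Theta=\Theta_0$ where $\Lambda\ge\delta_0$.

We evaluate $s$ and $b$ at $z_1=\kappa(x_1-\Theta_0t)+\kappa'x_3$, $z_2=x_2$, and we set
\begin{align}\label{ansatz}
u_1=\Theta-ams+\frac{b_1}\kappa,\qquad u_2=b_2-\partial_3a\int_0^{z_2}s\,dz_2,\qquad u_3=as.
\end{align}
By admissibility and (c), $u$ is divergence free. It vanishes on $x_3=0$. The components $u_1,u_3$ are even in $x_2$, and $u_2$ is odd.

The horizontal derivatives of $u_3$ give $|\nabla u|\ge\kappa a|\nabla_zs|$. Where $\Lambda\le\delta_0$ we also have $|\partial_2u_1|=am|\nabla_zs|$. Thus everywhere
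\begin{align}\label{slack}
a(1+m)|\nabla_zs|\le2\kappa^{-2}|\nabla u|.
\end{align}
Where $\Lambda\le0$ and $x_3\le x_f$, for large $L$ and small $c$,
\begin{align}\label{slack ramp}
\partial_3u_1=m-s\,\partial_3(am)\ge1.
\end{align}

\step{Step 2: the residual.} Define the smooth field $f$ by
\begin{align}\label{residual}
\partial_tu+u\cdot\nabla u-\Delta u=am(\bar\mu s-\cE)e_1+a\cE e_3+f.
\end{align}
Since $\langle u_1\rangle=\Theta$ and $\langle u_1u_3\rangle=-a^2m/2$, \eqref{mean} gives $\langle f_1\rangle=0$. It also gives $f=0$ for $x_3\ge x_f$. We claim that, for some $N=N(\kappa)$,
\begin{align}\label{f bounds}
|f|+2^j|\nabla f|\le
\begin{cases}
C_\kappa(1+j)^N8^{-j}&\text{where }\Lambda\ge0,\\
C_{\kappa,a_0}(L^{-1}+c)&\text{where }\Lambda\le0.
\end{cases}
\end{align}
It is important that the first constant does not depend on $a_0$.

Where $\Lambda\ge\delta_0$ we have $u=\Theta_0e_1+a_0s\,(e_3-m_0e_1)+(b_1/\kappa,b_2,0)$. On functions of $(z,y,t)$, the material derivative and the Laplacian act as
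\begin{align*}
\mathcal D=\partial_t+s\partial_y+b\cdot\nabla_z,\qquad\Delta=\Delta_z+2\kappa'a_0^{-1}\partial_{z_1}\partial_y+a_0^{-2}\partial_y^2.
\end{align*}
Hence
\begin{align*}
f=(2\kappa'\partial_{z_1}\partial_ys+a_0^{-1}\partial_y^2s)(m_0e_1-e_3)+(\mathcal D-\Delta)(b_1/\kappa,b_2,0),
\end{align*}
and \eqref{f bounds} follows from (b).

Where $0\le\Lambda\le\delta_0$ nothing depends on $z_1$, so the same expressions of $\mathcal D$ and $\Delta$ apply. The term $u_3\partial_3\Theta=am\bar\mu s$ is displayed in \eqref{residual}. The formula for $f$ holds with $m$ in place of $m_0$, after adding to $f_1$ the terms
\begin{align*}
\partial_t\Theta-\partial_3^2\Theta-a_0s\,(\mathcal D-\Delta)m+2a_0^{-1}\partial_ym\,\partial_ys.
\end{align*}
They are bounded by $C_\kappa$, together with their gradient. Indeed $c_f\le1$, and the derivatives in $(y,t)$ of $m=m_0(J/J_0)(1+2\bar\mu/a_0^2)^{-1}$ are bounded by $C_\kappa/a_0$.

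Where $\Lambda\le0$ we have $s=s(x_2,t)$, $b=0$ and $\partial_t\Theta-\partial_3^2\Theta=\partial_3(a^2m)/2$. So every term of $f$ contains a derivative of $a$ or of $m$, and these are bounded by $C_{\kappa,a_0}(L^{-1}+c)$. The claim is proved.

\step{Step 3: the stress.} A divergence in $z$ is also a divergence in $x$:
\begin{align*}
\dv_zr=\dv_x(r_1/\kappa,r_2,0).
\end{align*}
By (a), the first two terms on the right of \eqref{residual} equal $a(\dv_zr)(e_3-me_1)+a\bar\mu se_3$. By \eqref{slack} and $\theta=\kappa^4$, the part containing $r$ is the divergence of a stress bounded by $C\kappa|\nabla u|$. The same is true for $a\bar\mu s=\partial_2(a\bar\mu\int_0^{z_2}s)$, since by (c)
\begin{align*}
a\bar\mu\Big|\int_0^{z_2}s\,dz_2\Big|\le Ca\bar\mu|\sin z_2|\le\frac C{m_0}|\partial_2u_1|.
\end{align*}
This is the stress which drives the rolls against viscosity.

It remains to treat $f$. The component $f_2$ is odd and periodic in $x_2$. So $f_2=\partial_2p_1$, where $p_1$ is even, periodic and of zero mean in $x_2$. Let $\partial_3p_0(x_3,t)=\langle f_3\rangle$ and $\tilde f=f-\nabla(p_0+p_1)$. Then $\tilde f_2=0$, the other two components are even in $x_2$ and have zero mean, and $|\tilde f|$ satisfies the bounds \eqref{f bounds}.

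Where $\Lambda\ge0$, property (d) shows that $\tilde f$ is the divergence of a stress bounded by
\begin{align*}
C_\kappa(1+j)^N2^{-j}|\nabla_zs|\le C_\kappa|\nabla_zs|\le C_\kappa a_0^{-1}|\nabla u|.
\end{align*}
Where $\Lambda<0$ we integrate $\tilde f$ in $x_2$. By \eqref{slack ramp} we obtain a stress bounded by $C_{\kappa,a_0}(L^{-1}+c)|\nabla u|$. All these stresses have zero third column, so their regularity in $x_3$ plays no role.

We now choose $\kappa$, $a_0$ and $L$. For every small $c$, $u$ then satisfies \eqref{inclusion} with viscosity $1$ and with $\varepsilon/2$ in place of $\varepsilon$, and the stress vanishes for $x_3\ge x_f$.

\step{Step 4: rescaling.} For $x_3\le x_f$ we have $|u|\le C_{\kappa,a_0,L}$, by (b) and \eqref{mean}. For $x_3\ge x_f$ we have $u=(u_\infty-J/c_f)e_1$, where $u_\infty=\Theta_0+J_0/c_f$ and $J$ is a constant multiple of $e^{-c_f(x_3-c_ft)}$. Since $u_\infty\to\infty$ as $c\to0$, we can fix $c$ so that
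\begin{align*}
|u|\le\min(\varepsilon,1)\,u_\infty\ \text{ for }x_3\le x_f,\qquad\gamma:=\frac{c_f}{u_\infty}\le\frac1{8T}.
\end{align*}
In the rest of this section constants may depend on $\varepsilon$ and $T$. The field
\begin{align*}
U^-(x,t)=\frac1{u_\infty}u\Big(\frac x\ell,\frac t{\ell u_\infty}\Big)
\end{align*}
satisfies the same relation with viscosity $\nu'=\ell/u_\infty$. If $\nu/2\le\nu'\le\nu$ and $t\le T$, then $h\le C/\nu$. So only indices $j\le j_\nu$ occur, where $2^{j_\nu}\le C\nu^{-2/3}$. Let $1/\ell$ be the smallest multiple of $2^{j_\nu+2}/\kappa$ which is not less than $1/(u_\infty\nu)$. Then $U^-$ is $2\pi$-periodic in $x_1$ and $x_2$, and $0\le\nu-\nu'\le C\nu^{4/3}$.

The front is now at height $\gamma t+O(\nu)\le\frac15$. Above it
\begin{align*}
U^-=(1-g)e_1,\qquad g(x_3,t)=g_*e^{-\gamma(x_3-\gamma t)/\nu'}\le1,
\end{align*}
where $g_*>0$ does not depend on $\nu$.

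\step{Step 5: the second wall.} Let $\tilde g(x_3,t)=g(1-x_3,t)$. Let $\chi(x_3)$ be a smooth cut-off, equal to $0$ for $x_3\le\frac14$ and to $1$ for $x_3\ge\frac38$. For $x_3\le\frac12$ we put
\begin{align*}
U^\nu=U^--\frac{\nu'}\gamma\partial_3(\chi\tilde g)\,e_1.
\end{align*}
For $x_3\ge\frac38$ this equals $(1-g-\tilde g)e_1$. So $U^\nu$ extends smoothly to $D$ by reflection in the plane $x_3=\frac12$. The correction creates the additional stress
\begin{align*}
-\frac{\nu'}\gamma(\partial_t-\nu'\partial_3^2)(\chi\tilde g)\,e_1\otimes e_3.
\end{align*}
It is bounded by $C\nu\tilde g$ and supported in $\frac14\le x_3\le\frac38$. There $\tilde g\le e^{-\gamma/(4\nu)}g$ and $|\nabla U^\nu|\ge\gamma g/(2\nu)$. Hence this stress is $o(\nu)|\nabla U^\nu|$, and so is $(\nu'-\nu)\nabla U^\nu$. This proves \eqref{inclusion} for small $\nu$. The bounds $|U^\nu|\le2$ and \eqref{shape} follow from Step 4. At $t=0$ we have $\Lambda\le h/2=2\delta_0$, so by (c) $U^\nu(0)$ does not depend on $x_1$.
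\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\varepsilon\le\varepsilon_0$, since a larger $\tn$ is compensated by multiplying the $\sigma_k$ by a constant smaller than one. Let $U$ be given by Theorem \ref{det}, with viscosity $(1+\varepsilon/80)\nu$ and with $\varepsilon'=\varepsilon_1\varepsilon/4\le\frac14$ in place of $\varepsilon$. Put $u_0^\nu=U(0)$. By \eqref{shape}, the first assertion holds, and
\begin{gather*}
\|U(t)-\bar u\|^2\ge2(1-\varepsilon')^2\gamma t\ge\gamma t,\qquad\|U(0)\|^2-\|U(t)\|^2\ge\gamma t-C\nu,\\
\|U(t)-1_{\{d_D>\gamma t\}}\bar u\|^2\le2\varepsilon'^2\gamma t+C\nu.
\end{gather*}
The field $U$ satisfies the assumptions of Proposition \ref{realization} with $\tn=\varepsilon\nu$. Taking $\delta=\nu/10$ there, we obtain \eqref{failure} and \eqref{wake}.

Let now $\tn=0$. Since $u_0^\nu$ does not depend on $x_1$, there is a global strong solution, which is the only weak solution. For it, $(u_2,u_3)$ solves the two dimensional Navier-Stokes equations and $u_1$ is a passive scalar. The maximum principle and the energy inequalities give
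\begin{align*}
|u_1|\le2,\qquad\int_0^T\|\nabla u_1\|^2dt\le\frac C\nu,\qquad\int_0^T\|\nabla u_3\|^2dt\le\frac{\|u_0^\nu-\bar u\|^2}{2\nu}\le C.
\end{align*}
We test the equation of $u_1$ with $\phi=\min(1,d_D/\sqrt\nu)$. By Poincar\'e's inequality in the strip $d_D\le\sqrt\nu$,
\begin{align*}
\Big|\frac d{dt}\langle u_1,\phi\rangle\Big|=|\langle u_3u_1-\nu\partial_3u_1,\partial_3\phi\rangle|\le C\nu^{1/4}\|\nabla u_3\|+C\nu^{3/4}\|\nabla u_1\|.
\end{align*}
Therefore $\langle u(t),\bar u\rangle\ge1-C\nu^{1/4}$, and $\|u(t)-\bar u\|^2\le\|u_0^\nu\|^2-2\langle u(t),\bar u\rangle+1\le C\nu^{1/4}$.
\end{proof}

\section{The Case of Second-Grade Fluids}\label{second grade}
In the convergence theorems of \cite{LNTZ}, \cite{YZ} and \cite{Luo2}, the elastic length $\alpha$ is much larger than the width $\nu$ of Kato's layer. When it is not, elasticity does not affect the deterministic part of our construction.

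\begin{theorem}\label{thm second grade}
Let $\varepsilon,K>0$. The fields $U^\nu$ of Theorem \ref{det} can be chosen, with $\gamma,\nu_0,C_0$ depending also on $K$, so that for every $\alpha\in[0,K\nu]$ there are $p$ and $R$ with
\begin{align*}
\partial_tv+\curl(v)\times U^\nu+\nabla p=\nu\Delta U^\nu+\dv R,\qquad v=U^\nu-\alpha^2\Delta U^\nu,\qquad|R|\le\varepsilon\nu|\nabla U^\nu|.
\end{align*}
\end{theorem}
\begin{proof}
Up to a gradient, the left hand side differs from that of \eqref{inclusion} by $-\alpha^2\dv\cS(U^\nu)$, where
\begin{align*}
\cS(u)=\partial_t\nabla u+\Delta u\otimes u+(\nabla u)^T\nabla u.
\end{align*}
In the variables of \eqref{ansatz}, $\alpha$ becomes $\alpha/\ell\le2K/u_\infty$, which tends to zero with $c$. So it suffices to show that $\dv\cS(u)$ is the sum of a gradient and of the divergence of a stress bounded by $C_*|\nabla u|$. Here $C_*$ denotes constants which may depend on $\kappa,a_0,L$, but not on $c$.

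Above the front, also after the correction of Step 5, $u=u_1(x_3,t)e_1$. The last two terms of $\cS$ are then multiples of $e_1\otimes e_1$ and $e_3\otimes e_3$ depending only on $(x_3,t)$, and they only change the pressure. The first term is $c_f^2\nabla u$.

Below the front we split $\cS=(1-a/a_0)\cS+\cS'$. The first part is supported where $\Lambda\le0$, and it is bounded by $C_*|\nabla u|$ thanks to \eqref{slack ramp}. By (b), $|\nabla^k\cS'|\le C_*(1+j)^N2^{-j(2+k)}$ for $k\le2$. Put
\begin{align*}
R'=\langle\cS'_{13}\rangle\frac{|\nabla_zs|^2}{\langle|\nabla_zs|^2\rangle}\,e_1\otimes e_3.
\end{align*}
By Poincar\'e's inequality $\langle|\nabla_zs|^2\rangle\ge4^{-j}/C$. Hence $R'$ satisfies the same bounds as $\cS'$. Moreover $|R'|\le C_*a|\nabla_zs|\le C_*|\nabla u|$, by \eqref{slack}. The field $f=\dv(\cS'-R')$ has $\langle f_1\rangle=0$, and it has the same parity in $x_2$ as $u$. It satisfies $|f|+2^j|\nabla f|\le C_*(1+j)^N8^{-j}$. The treatment of $f$ in Step 3 of the proof of Theorem \ref{det} applies to it, and gives a stress bounded by $C_*|\nabla u|$.
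\end{proof}

\end{document}
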